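\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introgen}{Theorem \ref{th:gen}}
\newtheorem*{introfrac}{Theorem \ref{th:frac}}

\title{A short proof of the $1.5\Delta^2$ bound for the clique number of the square of a line graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple graph with maximum degree $\Delta$ and let $L$ be the square of its line graph. A clique of $L$ is a set of edges of $G$ in which every two disjoint edges are joined by a third edge of $G$. \'Sleszy\'nska-Nowak proved that $\omega(L)\le 1.5\Delta^2$.

This note gives a short proof of her theorem, in the form $\omega(L)\le(3\Delta^2-\Delta)/2$. The proof counts edges along a maximal matching and ends by summing an arithmetic progression. It needs no auxiliary result, case analysis, induction or optimization.
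\end{abstract}

\section{Introduction}

In a \emph{strong edge coloring} of a graph $G$, two edges must get different colors whenever they share an end or are joined by an edge. The least possible number of colors is the \emph{strong chromatic index} $\chi_s'(G)$. Throughout, graphs are finite and simple, and $\Delta$ is the maximum degree of $G$.

Erd\H{o}s and Ne\v{s}et\v{r}il \cite{Erdos} conjectured that $\chi_s'(G)\le\frac54\Delta^2$, a value attained by balanced blow-ups of the five-cycle. Greedy coloring uses at most $2\Delta^2-2\Delta+1$ colors. For large $\Delta$, Molloy and Reed \cite{MR} were the first to lower the coefficient $2$, and further improvements include $1.93$ \cite{BJ} and $1.772$ \cite{HJK}. A recent preprint \cite{Large} announces a proof of the conjecture for $\Delta\ge1275$.

Strong edge colorings of $G$ are the proper vertex colorings of the \emph{square of the line graph} of $G$. This graph, which we call $L$, has vertex set $E(G)$, and two edges are adjacent in it when they share an end or are joined by an edge. Its clique number $\omega(L)$ is therefore a lower bound for $\chi_s'(G)$. Faudree et al.\ \cite{FGST} conjectured that $\omega(L)\le\frac54\Delta^2$ and proved $\omega(L)\le\Delta^2$ for bipartite $G$. Chung et al.\ \cite{CGTT} settled the case where $L$ is complete. For general graphs, Bruhn and Joos \cite{BJ} obtained $1.74\Delta^2$ when $\Delta\ge400$, and \'Sleszy\'nska-Nowak \cite{SN} obtained $1.5\Delta^2$ for all $\Delta$. The coefficient was then reduced to $\frac43$ by Faron and Postle \cite{FP} and to $\frac{2607}{1987}$ by Kumar, Mohar and Pragada \cite{KMP}. A preprint of Lu et al.\ \cite{LQYS} reaches $\frac54$. In another direction, Cambie et al.\ \cite{CCJK} proved the bound $1.5\Delta^t$ for the $t$-th power of the line graph.

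Our subject is the theorem of \'Sleszy\'nska-Nowak, which we prove by one direct count.

\begin{introgen}
If $L$ is the square of the line graph of a graph $G$ with maximum degree $\Delta$, then $\omega(L)\le(3\Delta^2-\Delta)/2\le1.5\Delta^2$.
\end{introgen}

The contribution is the proof, not the bound; even the linear term appears in \cite{CCJK}. We begin as in \cite{SN}, by taking a vertex of maximum degree in the clique and setting aside the edges near it. The difficulty lies in counting the remaining edges, and this is where the proofs differ (see Section~\ref{sec:compare}). For completeness we also derive the fractional bound of \cite{SN}.

\begin{introfrac}
The fractional strong chromatic index of a graph with maximum degree $\Delta$ is at most $1.75\Delta^2$.
\end{introfrac}

\section{Upper bound for the clique number of $L$}

Two edges \emph{meet} if they have a common end; in particular, an edge meets itself. An edge \emph{joins} two disjoint edges if it has one end in each. A subgraph $H$ of $G$ is a \emph{strong clique} if every two disjoint edges of $H$ are joined by an edge of $G$. Thus $\omega(L)$ is the largest number of edges in a strong clique. We write $N_G(v)$ and $N_H(v)$ for the sets of neighbors of $v$ in $G$ and in $H$.

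\subsection{Cliques without large matchings}

We first show the idea in a special case; the general proof does not depend on this paragraph. Suppose that a strong clique $H$ has a maximal matching $e_1,\dots,e_k$ with $k\le\Delta$. Assign each edge of $H$ to the first $e_i$ that it meets. At most $2\Delta-1$ edges of $G$ meet $e_i$, and at least $i-1$ of them also meet an earlier edge of the matching. Hence $H$ has at most $\sum_{i=1}^{\Delta}(2\Delta-i)=(3\Delta^2-\Delta)/2$ edges. In general we will first remove at most $\Delta d$ edges, where $d$ is the maximum degree of $H$. This forces $k\le\Delta$, and it also lowers each of the $\Delta$ terms of the sum by $d$, so it costs nothing.

\subsection{General case}

\begin{theorem}\label{th:gen}
If $L$ is the square of the line graph of a graph $G$ with maximum degree $\Delta$, then $\omega(L)\le(3\Delta^2-\Delta)/2\le1.5\Delta^2$.
\end{theorem}

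\begin{proof}
Let $H$ be a strong clique with at least one edge, and let $v$ be a vertex of maximum degree $d$ in $H$. Let $S$ be the set of edges of $H$ with no end in $N_G(v)$. At most $\Delta d$ edges of $H$ lie outside $S$. If $u\in N_H(v)$ and $e\in S$, then $uv$ and $e$ are disjoint, and the edge joining them cannot contain $v$. Hence
\begin{equation}\label{eq:star}
\text{each $u\in N_H(v)$ has a neighbor in $G$ on each edge of $S$.}\tag{$*$}
\end{equation}

Let $e_1,\dots,e_k$ be a maximal matching in $S$. Applying \eqref{eq:star} to a single vertex $u$ gives $k\le\Delta$. By maximality, we can assign each edge of $S$ to the first $e_i$ that it meets. At most $2\Delta-1$ edges of $G$ meet $e_i$. Among them,
\begin{itemize}
\item at least $d$ go to $N_H(v)$, by \eqref{eq:star}, and so are not in $S$;
\item at least $i-1$ others join $e_i$ to $e_1,\dots,e_{i-1}$, since $H$ is a strong clique, and so are not assigned to $e_i$.
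\end{itemize}
Thus at most $2\Delta-d-i$ edges are assigned to $e_i$. This number is nonnegative for every $i\le\Delta$, so
\[
|E(H)|\;\le\;\Delta d+\sum_{i=1}^{\Delta}(2\Delta-d-i)\;=\;\frac{3\Delta^2-\Delta}{2}.\qedhere
\]
\end{proof}

\begin{remark}
The bound is attained for $\Delta=1$ by a single edge and for $\Delta=2$ by the five-cycle.
\end{remark}

\section{The fractional strong chromatic index}

Give nonnegative weights to the induced matchings of $G$ so that, for each edge, the matchings containing it have total weight $1$. The least possible sum of all the weights is the \emph{fractional strong chromatic index} $\chi_{fs}'(G)$. Induced matchings of $G$ are the independent sets of $L$, so $\chi_{fs}'(G)$ equals the fractional chromatic number $\chi_f(L)$. The following deduction is the one made in \cite{SN}.

\begin{theorem}\label{th:frac}
The fractional strong chromatic index of a graph with maximum degree $\Delta$ is at most $1.75\Delta^2$.
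\end{theorem}

\begin{proof}
We may assume that $\Delta\ge1$. Molloy and Reed \cite{MRbook} show that every graph $F$ with maximum degree $\Delta_F$ satisfies $\chi_f(F)\le(\omega(F)+\Delta_F+1)/2$. Since $\Delta_L\le2\Delta^2-2\Delta$, Theorem~\ref{th:gen} gives
\[
\chi_f(L)\le 1.75\Delta^2-1.25\Delta+0.5\le1.75\Delta^2.\qedhere
\]
\end{proof}

\section{Final remarks}

\subsection{Comparison with earlier proofs}\label{sec:compare}

The choice of $v$, the set $S$ and property \eqref{eq:star} come from \cite{SN}. There the proof splits into cases according to $d$, and again according to the maximum degree of $S$. The main case rests on a lemma about families of vertex covers, proved by maximizing the smaller of two bounds. Cambie et al.\ \cite{CCJK} also start from $v$, and then use vertex weights and a technical inequality in several variables. The stronger bounds take more work. The proofs in \cite{FP} and \cite{KMP} combine induction with the optimization of polynomials, and the proof in \cite{LQYS} uses flag algebras.

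Faron and Postle \cite{FP} observed that a property like \eqref{eq:star} reduces the degree sum available at the two ends of an edge, and our first bullet point is that observation. They also mention, without giving it, a short proof that $\omega(L)\le\sigma^2/2$, where $\sigma$ is the largest degree sum of an edge of $G$. The fact that the edges of a matching in a strong clique are pairwise joined has been used for graphs with forbidden minors or cycles \cite{CJKP,CCKP}. The step we have not found elsewhere is to count $S$ along a maximal matching with both savings at once, which makes $d$ cancel.

\subsection{Limits of the count}

The proof uses only two kinds of adjacency in $L$: each edge at $v$ is adjacent to all other edges of $H$, and $e_1,\dots,e_k$ are pairwise adjacent. For even $\Delta$, these conditions give nothing better than $(3\Delta^2-\Delta)/2$. The example of Cambie et al.\ \cite{CCJK} shows this once its edges are chosen suitably.

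Let $v$ have $\Delta$ neighbors, split into halves $A$ and $B$. Add vertices $x_i$ and $y_i$ for $i\in\mathbb Z_{\Delta-1}$. Make every $x_i$ adjacent to all of $A$ and every $y_i$ adjacent to all of $B$, and add the edge $x_iy_j$ when $j-i\in\{0,1,\dots,\Delta/2-1\}$. The resulting graph $G=H$ is $\Delta$-regular on $3\Delta-1$ vertices, so it has $(3\Delta^2-\Delta)/2$ edges. It satisfies both conditions with the matching formed by the edges $x_iy_i$. A smaller coefficient therefore requires further pairs of edges of the clique to be taken into account.

\end{document}
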